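# Accretion Rate, Stability and Evaporation of Static Spherical and Modified Hayward Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider steady accretion of a convex, causal, barotropic fluid onto a general asymptotically flat, static, spherically symmetric black hole. The horizon may be degenerate, and the flow may have several sonic points and standing shocks. We give a necessary and sufficient condition for a flow to exist, and show that all flows have the same accretion rate, given by a min–max formula. The formula yields uniqueness criteria and, under energy conditions, sharp bounds by Schwarzschild rates. For a flow with one nondegenerate sonic point we prove linear stability up to the event horizon. The results apply to the modified Hayward black hole at every mass, including the extremal one. For $p=w\rho$ and Stefan–Boltzmann evaporation, this black hole has exactly two equilibrium masses below a critical ambient density and none above it.

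## I. Introduction

Supernova data show that the cosmic expansion is accelerating [1, 2]. The dark energy held responsible is usually modelled, like radiation and ordinary gas, as a perfect fluid with an equation of state $p=p(\rho)$. Many such equations are in use, and so are many black hole metrics. It is therefore useful to know how much fluid a black hole absorbs without specializing either.

Bondi [3] solved the Newtonian accretion problem and Michel [4] solved it for the Schwarzschild metric. Babichev et al. [5] applied Michel's method to dark energy and obtained $\dot M=4\pi CM^2(\rho_\infty+p_\infty)$. Debnath [6] extended this to general static spherical metrics and to the modified Hayward black hole [7, 8]. He left $C$ undetermined, concluded that the rate is independent of the metric functions, and found a single threshold mass when evaporation is included. Sonic points and rates for many other metrics were computed in [9–12].

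The most general rigorous theorem known to us is that of Chaverra and Sarbach [13]. Write $A=-g_{tt}$, let $c$ be the sound speed and $n$ the particle density. They proved existence and uniqueness of the smooth flow assuming a nondegenerate horizon, $A'>0$, positive rest energy, and
$$-3<\frac{(r^2A')'}{rA'}<\frac{9M}{8r+M},\qquad 0\le\frac{d\ln c}{d\ln n}\le\frac13 .$$
These conditions exclude nearly extremal Hayward black holes, linear equations of state and stiff polytropes. Stiff polytropes on the Schwarzschild background were treated by Chaverra et al. [14] and Richards et al. [15]. Moncrief [16] proved linear stability outside the sonic sphere, and the extension to the region inside it was posed as a problem in [13]. For another regular black hole, Jusufi and Lobo [17] found that accretion and evaporation can balance at two masses, and noted that an exact count needs further information about the rates.

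In section II we determine the accretion rate and settle existence without the conditions of [13] listed above, and with shocks allowed. We then derive uniqueness criteria and sharp bounds, and prove stability inside the sonic sphere. Our starting point is the classical picture of a choked nozzle. It underlies Bondi's maximal rate [3] and the choice among critical points in solar wind theory [18]. Section III treats the modified Hayward black hole, section IV finds all its equilibria under accretion and evaporation, and section V discusses the scope of the results. Newton's constant and the speed of light equal 1, and the fluid is a test fluid.

## II. Accretion onto a General Static Spherically Symmetric Black Hole

We take the metric
$$ds^2=-A\,dt^2+\frac{dr^2}{B}+r^2d\Omega^2,\qquad A=fB. \tag{1}$$
The functions $B(r)$ and $f(r)>0$ are smooth on $[r_H,\infty)$, with $r_H>0$, and tend to 1 at infinity. Also $B(r_H)=0$, and $B>0$ for $r>r_H$. We do not assume that $A$ is monotonic or that $A'(r_H)\neq0$.

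The fluid has $T_{\mu\nu}=(\rho+p)u_\mu u_\nu+pg_{\mu\nu}$ with $\rho+p>0$. Define $n$ by $dn/n=d\rho/(\rho+p)$, and put
$$h=\frac{\rho+p}{n},\qquad c^2=\frac{dp}{d\rho}=\frac{d\ln h}{d\ln n},\qquad W=\frac{d\ln c}{d\ln n}.$$
We assume that $h$ is a smooth function of $n\in(0,\infty)$ and that
$$0<c<1,\qquad \limsup_{n\to0}c<1,\qquad \lim_{n\to\infty}h=\infty,\qquad 1-c^2+W>0. \tag{2}$$
The last inequality is the usual convexity condition of relativistic shock theory [19]. Conditions (2) hold for $p=w(\rho-\rho_0)$ with $0<w<1$, where $W=0$. They hold for polytropes with $1<\Gamma\le2$, where $2W=\Gamma-1-c^2>0$, and for all the fluids of [13].

For a continuous steady inflow with $u=u^r<0$, the conservation laws say that
$$J=-r^2n\sqrt f\,u,\qquad E=h\sqrt{A+fu^2} \tag{3}$$
are positive constants. The inward energy flux is $\dot M_{acc}=4\pi EJ$. Static observers measure the speed $v$ given by $v^2=1-Ah^2/E^2$. Eliminating $u$ gives
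$$\Psi(r,n):=r^4n^2\left(\frac{E^2}{h(n)^2}-A(r)\right)=J^2. \tag{4}$$
For the Schwarzschild metric, $\Psi$ is the Hamiltonian used in [14].

By an *accretion flow* we mean a steady radial inflow on $r>r_H$ with $n>0$, such that $n\to n_\infty>0$ and $v\to0$ at infinity and $n$ is bounded near $r_H$. It is continuous apart from finitely many shocks. We use only three standard properties of a shock:

- The energy flux $EJ$ is continuous.
- The flow is supersonic on the outer side and subsonic on the inner side.
- $J$ does not decrease inward. This is the entropy condition, since $nu^\mu$ is the entropy current of a barotropic fluid.

Hence $E=h_\infty:=h(n_\infty)$ on the outermost continuous piece, and $E\le h_\infty$ everywhere.

**The largest flux through a sphere.** Let $G(n)=h/\sqrt{1-c^2}$ and $h_0=\lim_{n\to0}h$. Then
$$\frac{d\ln G}{d\ln n}=\frac{c^2(1-c^2+W)}{1-c^2}>0,\qquad \frac{\partial\Psi}{\partial n}=2r^4n\left(\frac{E^2}{G^2}-A\right). \tag{5}$$
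The function $G$ increases from $h_0$ to $\infty$. If $h_0=0$, the lower limit follows from $\limsup c<1$. If $h_0>0$, then $\int_0c^2\,dn/n$ converges, so $\liminf_{n\to0}c=0$ and the limit follows by monotonicity. Since $d\ln(n/h)/d\ln n=1-c^2$, the ratio $n/h$ increases strictly from 0.

Equation (4) requires $E>h_0\sqrt A$. In that case, for $r>r_H$, there is a unique $n_s(r)$ with $G(n_s)=E/\sqrt A$, and it is smooth in $r$ and $E$. As $n$ grows, $\Psi$ rises from 0 to a nondegenerate maximum at $n_s$ and then falls to negative values. Put
$$Q(r;E)=\sqrt{\max_n\Psi(r,n)}. \tag{6}$$
This increases with $E$. Equation (4) has no root if $J>Q$, the single root $n_s$ if $J=Q$, and two roots $n_-<n_s<n_+$ if $J<Q$. The inequality $v<c$ is equivalent to $G>E/\sqrt A$. So $n_+$ is subsonic, $n_s$ is sonic and $n_-$ is supersonic.

Write $Q(r)=Q(r;h_\infty)$ and
$$J_*=\inf_{r>r_H}Q(r),\qquad Q_H=r_H^2h_\infty\sup_n\frac nh\in(0,\infty]. \tag{7}$$
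For each $n$ we have $\Psi(r,n)\le Q^2\le r^4h_\infty^2\sup(n/h)^2$, so $Q\to Q_H$ as $r\to r_H$. Evaluating $\Psi$ at a fixed $n<n_\infty$ shows that $Q\to\infty$ as $r\to\infty$.

**The rate.** Consider any accretion flow. At every radius, taking one-sided limits at shocks,
$$EJ\le E\,Q(r;E)\le h_\infty Q(r). \tag{8}$$
Since $EJ$ is constant, $EJ\le h_\infty J_*$.

The outermost piece is subsonic for large $r$ and supersonic near its inner end. If that end is a shock, this holds by definition. If it is the horizon, it holds because $n$ is bounded while $n_s\to\infty$. The piece is therefore sonic at some radius, and there $J=Q(r)\ge J_*$. Hence $EJ=h_\infty J_*$.

By (4) we also have $EJ\le h_\infty^2r^2n/h$. Letting $r\to r_H$ with $n$ bounded gives $J_*<Q_H$. A flow can thus exist only if
$$h_0^2A(r)<h_\infty^2\ \text{ for all } r>r_H,\qquad J_*<Q_H. \tag{9}$$

**Existence.** Assume (9). Then $Q$ attains the value $J_*>0$ on a nonempty compact set $S\subset(r_H,\infty)$. Take $E=h_\infty$ and $J=J_*$. Because the maximum of $\Psi$ is nondegenerate, $\xi=\operatorname{sgn}(n-n_s)\sqrt{Q^2-\Psi}$ is smooth in $(r,n)$, with $\partial_n\xi>0$. Equation (4) becomes
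$$\xi(r,n)=\pm\sqrt{Q(r)^2-J_*^2}. \tag{10}$$
A continuous solution has a constant sign on each component of the complement of $S$. The boundary conditions force the plus sign for $r>\max S$ and the minus sign for $r<\min S$. On a bounded gap of $S$ either sign is allowed.

Each such choice is locally Lipschitz, since the square root of a nonnegative smooth function is. If $S=\{r_c\}$ and $Q''(r_c)>0$, the right side of (10) is smooth with a simple zero at $r_c$, so the flow is smooth.

It remains to check the two ends. At infinity, $n_+>n_s$ stays away from zero, so (4) gives $h\to h_\infty$ and $v\to0$. At $r=r_H$, equation (4) reads $r_H^2h_\infty\,n/h=J_*$. By (9) this has a root, and $\partial_n\Psi>0$ there. The implicit function theorem gives a smooth bounded solution near $r_H$, which must be $n_-$. In the ingoing coordinate $V=t+\int dr/\sqrt{AB}$, the component $u^V=(E/h+\sqrt f\,|u|)^{-1}$ is smooth as well.

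**Variation of $Q$.** Since $\partial_n\Psi=0$ at $n_s$, differentiating (6) gives
$$\frac{rQ'}{Q}=2\left(1-\frac\chi\sigma\right),\qquad \frac{\partial\ln Q}{\partial\ln E}=\frac1{c^2},\qquad \chi=\frac{rA'}{4A},\quad\sigma=\frac{c^2}{1-c^2}, \tag{11}$$
with $c$ evaluated at $n_s$. If $A'(r_H)>0$, then $\chi/\sigma=rA'h(n_s)^2/(4E^2c^2)\to\infty$ at the horizon. So $Q$ decreases near $r_H$, and $J_*<Q_H$.

Now let $E$ vary near a value $h_\infty$ satisfying (9). Since $Q$ increases with $E$ and its limits at both ends exceed $J_*$, condition (9) persists and the minimizers stay in one compact interval. Thus $J_*(E)$ is a minimum of functions with uniformly bounded second derivatives. It is therefore semiconcave, and differentiable outside a countable set.

Where it is differentiable, (11) shows that all minimizers have the same $c$. If $c(n)$ is strictly monotonic, they have the same $n_s$, hence the same $A$ and the same $Q/r^2$. As they also have the same $Q$, they coincide. We have proved the following.

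**Result 1.** *Let the metric be (1) and let the fluid satisfy (2).*

*(i) An accretion flow exists if and only if (9) holds. The first condition in (9) holds if $A\le1$. The second holds if $A'(r_H)>0$ or if $n/h$ is unbounded.*

*(ii) Every accretion flow, with or without shocks, has the rate*
$$\dot M_{acc}=4\pi h_\infty\,\min_{r>r_H}\left[\max_{n>0}\;r^4n^2\left(\frac{h_\infty^2}{h(n)^2}-A(r)\right)\right]^{1/2}. \tag{12}$$

*(iii) The continuous flows are exactly those described after (10). They are regular at the horizon and sonic precisely on the set $S$ of global minimizers of $Q$. There is only one if and only if $S$ is connected.*

*(iv) If $c(n)$ is strictly monotonic, the continuous flow is unique for all but countably many of the values $n_\infty$ that satisfy (9).*

The constant of [6] is therefore $C=J_*/(n_\infty M^2)$. It depends on $A$, and for given $A$ it does not depend on $B$. At a sonic point of a continuous flow, $\chi=\sigma$ gives the familiar local relations
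$$u_c^2=\frac{rA'}{4f},\qquad c_c^2=\frac{rA'}{4A+rA'}. \tag{13}$$
The condition $\chi=\sigma$ holds at every critical point of $Q$, but only a global minimum carries the flow. For $p=w(\rho-\rho_0)$ we have $n\propto h^{1/w}$, and
$$Q=n_\infty\sqrt w\,(1-w)^\nu\,r^2A^{-\nu},\qquad \nu=\frac{1-w}{2w}. \tag{14}$$
With $A=1-2M/r$ this gives the value $C=(1+3w)^{(1+3w)/2w}/(4w^{3/2})$ of [5].

The argument for (ii) extends in two ways. In an ideal gas with variable entropy, a shock conserves $E$ and $J$ and lowers $n$ at fixed $h$. So (8) still holds, and so does (12). For a nonradial steady flow with $-hu_t\le h_\infty$, normalization gives $f(u^r)^2\le u_t^2-A$. Its energy flux through a sphere is then at most $4\pi h_\infty Q(r)$, so it cannot exceed (12).

**A criterion for one sonic point.** Put $U=A^{1/4}$, $x=1/r$ and $y=W/(1-c^2)$, so that $y>-1$ and $\chi=rU'/U$. From (5) and $G(n_s)=E/\sqrt A$,
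$$\frac{d\ln\sigma}{d\ln r}=-\frac{4\chi y}{c^2(1+y)},\qquad \frac{d\ln\chi}{d\ln r}=-1-\chi+\frac{x^2U_{xx}}{rU'}$$
wherever $\chi>0$. At a critical point of $Q$ we have $\chi=\sigma>0$ and $\chi/c^2=1+\chi$. Therefore
$$\frac{r^2Q''}{2Q}=(1+\chi)\frac{1-3y}{1+y}-\frac{x^2U_{xx}}{rU'}. \tag{15}$$
Suppose that $U_{xx}<0$ for $r>r_H$ and that
$$0\le W\le\tfrac13(1-c^2). \tag{16}$$
This covers the linear equations of state and the polytropes with $\Gamma\le5/3$. By (15) every critical point of $Q$ is a nondegenerate minimum. So under (9) there is exactly one, $r_c$, and $\sigma<\chi$ for $r<r_c$.

Shocks are then impossible. The outermost shock would lie inside $r_c$. The next piece, with some $E\le h_\infty$, would start subsonic and end supersonic. It would be sonic at an interior radius $r_2<r_c$, which is a local minimum of $Q(\cdot\,;E)$. But $W\ge0$ gives $\sigma(r_2;E)\le\sigma(r_2;h_\infty)<\chi(r_2)$, contradicting (11).

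**Result 2.** *If (9) and (16) hold and $(A^{1/4})_{xx}<0$ outside the horizon, there is exactly one accretion flow, even when shocks are allowed. It is smooth, with $S=\{r_c\}$ and $Q''(r_c)>0$.*

**Bounds.** Let $\varepsilon$, $p_r$ and $p_\perp$ be the density and pressures that source (1) in Einstein's equations. With $B=1-2m/r$ and the Komar mass $m_K=r^2A'/(2\sqrt f)$,
$$m'=4\pi r^2\varepsilon,\qquad \frac{f'}f=\frac{8\pi r(\varepsilon+p_r)}B,\qquad m_K'=4\pi r^2\sqrt f\,(\varepsilon+p_r+2p_\perp). \tag{17}$$
The weak energy condition gives $m\ge r_H/2$ and $f\le1$, so $A\le1-r_H/r$.

The strong energy condition gives $f\le1$ and $0\le m_K\le M:=m_K(\infty)$. Then $A'\le2M/r^2$, so $A\ge1-2M/r$ and $r_H\le2M$.

By (4) and (6), $Q$ decreases when $A$ increases. Let $C_S$ be the Schwarzschild value of $C$ for the same fluid and ambient state. By scaling, it does not depend on the mass. Comparing minima in (12) gives:

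**Result 3.** *Every accretion flow satisfies*
$$\pi C_S\,r_H^2\le\frac{\dot M_{acc}}{\rho_\infty+p_\infty}\le4\pi C_S\,M^2. \tag{18}$$
*The lower bound assumes the weak, and the upper bound the strong, energy condition outside the horizon. The Schwarzschild metric attains both.*

For radiation, (14) makes $J_*$ proportional to $\min r^2/A$, the squared shadow radius, in agreement with the sonic point/photon sphere correspondence [20]. In that case (18) reduces to the shadow bounds of Yang and Lü [21]. Result 3 extends them to every fluid satisfying (2).

**Stability.** Assume $S=\{r_c\}$ and $Q''(r_c)>0$. Choose a time $\tau$, equal to $t$ plus a function of $r$, whose slices are spacelike, cross the future horizon and agree with the $t$ slices at large $r$. For a linear perturbation $P_\mu=\delta(hu_\mu)$, let $\mathcal E(\tau)$ be the integral of $(g^{\mu\nu}+2u^\mu u^\nu)P_\mu P_\nu$ over the part $r\ge r_H$ of a slice. This norm degenerates at neither $r_c$ nor $r_H$.

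The background one-form $hu_\mu$ is closed, so the linearized equations are
$$u^\mu(dP)_{\mu\nu}=0,\qquad \nabla_\mu\left[\frac nh\left(g^{\mu\nu}-(c^{-2}-1)u^\mu u^\nu\right)P_\nu\right]=0. \tag{19}$$
First let $P=d\psi$. As Moncrief showed [16], $\psi$ then solves the wave equation of the acoustic metric
$$\gamma_{\mu\nu}=\frac n{hc}\left(g_{\mu\nu}+(1-c^2)u_\mu u_\nu\right),\qquad \gamma(\partial_t,\partial_t)=\frac n{hc}\left(\frac{E^2}{G(n)^2}-A\right). \tag{20}$$
By (5) and (10), $\gamma(\partial_t,\partial_t)$ is negative for $r>r_c$, positive for $r_H\le r<r_c$, and has a simple zero at $r_c$. Since $u^r<0$, the surface $r=r_c$ is a future Killing horizon of $\gamma$ with positive surface gravity. On $r_H\le r<r_c$ the $\gamma$-gradient $\nabla r$ is timelike and future directed.

Let $\mathbb T$ be the stress tensor of $\psi$ in the metric $\gamma$. For a vector field $N$, let $K^N=\mathbb T^{\mu\nu}\nabla_\mu N_\nu$ be the divergence of its energy current. We use the red-shift theorem of Dafermos and Rodnianski [22, Theorem 7.1]. It states that at a Killing horizon with compact sections and positive surface gravity, there is a future timelike field $N_0$, invariant under the Killing flow, for which $K^{N_0}$ is positive definite in $d\psi$ on the horizon. The estimate below follows their boundedness argument.

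By continuity, $K^{N_0}$ is positive definite for $|r-r_c|\le\delta$, for some small $\delta>0$. Extend $N_0$ to an invariant future timelike field on $r\ge r_H$ that equals $\partial_t$ for large $r$. Put $N=e^{\omega(r)}N_0$, where $\omega'\ge0$ and $\omega=0$ for $r\ge r_c$. Then
$$K^N=e^\omega\left[K^{N_0}+\omega'\,\mathbb T(N_0,\nabla r)\right]. \tag{21}$$
The form $\mathbb T(N_0,\nabla r)$ is nonnegative for $r\le r_c$ and positive definite for $r\le r_c-\delta$. Taking $\omega'$ large on the latter region makes $K^N$ positive definite on all of $[r_H,r_1]$, where $r_1=r_c+\delta$.

The $\partial_t$-energy in $r\ge r_c$ has nonnegative density and does not increase. It controls $\mathcal E_{r\ge r_1}$, the part of $\mathcal E$ in $r\ge r_1$. The $N$-energy $\mathcal E_N$ is equivalent to $\mathcal E$. Its flux out through $r=r_H$ is nonnegative, because that surface is a spacelike future boundary for $\gamma$. So, with positive constants $k_i$,
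$$\frac{d\mathcal E_N}{d\tau}\le-k_1\mathcal E_{r\le r_1}+k_2\mathcal E_{r\ge r_1}\le-k_3\mathcal E_N+k_4\mathcal E(0).$$
Integrating bounds $\mathcal E(\tau)$ by a fixed multiple of $\mathcal E(0)$.

Now let $P$ be general, with $dP$ initially supported in $r\le R$. By (19), $dP$ is Lie transported along $u$. All fluid in $r\le R$ crosses the horizon by a finite time $\tau_0(R)$. Afterwards $dP=0$ in the simply connected exterior, so $P=d\psi$ and the bound above applies. On $[0,\tau_0]$ the standard energy estimate for the symmetric hyperbolic linearized Euler system applies, since every characteristic leaves through $r=r_H$.

**Result 4.** *If $S=\{r_c\}$ and $Q''(r_c)>0$, every smooth, compactly supported linear perturbation satisfies $\mathcal E(\tau)\le K\mathcal E(0)$ for all $\tau\ge0$. No symmetry of the perturbation is assumed. The constant $K$ depends only on the background and, if there is vorticity, on $R$.*

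This supplies the extension of Moncrief's result asked for in [13].

## III. Accretion onto the Modified Hayward Black Hole

The modified Hayward metric [8] is (1) with
$$B=1-\frac{2Mr^2}{r^3+2Ml^2},\qquad f=1-\frac{\alpha\beta M}{\alpha r^3+\beta M}. \tag{22}$$
We take $l>0$, $\beta\ge0$ and $0<\alpha<1$, as in [8], so that $f>0$ everywhere. Hayward's metric is the case $\beta=0$. A horizon exists for $M\ge M_e=3\sqrt3\,l/4$, and
$$2M=\frac{r_H}{1-\lambda},\qquad \lambda=\frac{l^2}{r_H^2}\in\left(0,\tfrac13\right],\qquad B'(r_H)=\frac{1-3\lambda}{r_H}. \tag{23}$$
In particular $r_H^3\ge4Ml^2$ and $Mr_H\ge9l^2/4$.

As $M\to M_e$, the ratio $(r^2A')'/(rA')$ diverges at the horizon, so the theorem of [13] does not apply. Result 1 does apply, since $A<1$. We now verify the concavity needed for Result 2.

With $b=rB'/B$ and $\phi=rf'/f$,
$$\frac{4x^2U_{xx}}U=\frac{x^2f_{xx}}f-\left(\frac23b^2-\frac{x^2B_{xx}}B\right)-\frac{(b-3\phi)^2}{12}. \tag{24}$$
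Put $\epsilon=\beta Mx^3$ and $z=\epsilon/\alpha$. Since $(2z-1)/(1+z)^2\le1/3$,
$$\phi=\frac{3\epsilon}{(1+z)(1+(1-\alpha)z)},\qquad \frac{x^2f_{xx}}f=\frac{6\epsilon(2z-1)}{(1+z)^2(1+(1-\alpha)z)}\le2\epsilon. \tag{25}$$

Next put $\mu=2Mx$ and $k=2Ml^2x^3=\eta^3/2$. Outside the horizon $0<\eta<1$ and $\mu<1+k$, while $M\ge M_e$ is equivalent to $\mu\ge3\eta/2$. Differentiating $B=1-\mu/(1+k)$ gives
$$b=\frac{\mu(1-2k)}Y>0,\qquad \frac{x^2B_{xx}}B=\frac{6\mu k(2-k)}{(1+k)Y}>0,\qquad Y=(1+k)(1+k-\mu).$$
The bracket in (24) therefore equals $\mu^2Z/Y^2$, where
$$Z=\frac23(1-2k)^2-6k(2-k)\left(\frac{1+k}\mu-1\right).$$
At fixed $k$, $Z$ increases and $Y$ decreases with $\mu$. At the smallest value $\mu=3\eta/2$,
$$Y=(1-\eta)^2\left(1+\tfrac12\eta\right)\left(1+\tfrac12\eta^3\right)\le(1-\eta)^2\left(1+\tfrac12\eta\right)^2\le1-\eta,$$
$$Z=\tfrac23(1-\eta)^2\left\{1+\eta\left[\left(2-3\eta+\tfrac32\eta^4\right)-\eta^2(1-\eta)+\tfrac34\eta^5\right]\right\}.$$
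The minimum of $2-3\eta+\frac32\eta^4$ is $2-\frac94\,2^{-1/3}>\frac15$, and $\eta^2(1-\eta)\le\frac4{27}$. So the square bracket is positive and $Z/Y^2\ge2/3$. Thus, throughout the exterior,
$$\frac23b^2-\frac{x^2B_{xx}}B\ge\frac83M^2x^2,\qquad\text{and hence}\qquad b\ge\frac{2M}r. \tag{26}$$

Combining (24)–(26),
$$\frac{4x^2U_{xx}}U\le2Mx^2\left(\beta x-\frac{4M}3\right). \tag{27}$$
This is negative for $r>r_H$ if $\beta\le4Mr_H/3$, and so for every mass if $\beta\le3l^2$.

**Result 5.** *Let $M\ge M_e$ and let the fluid satisfy (2), with $n/h$ unbounded if $M=M_e$. Then the modified Hayward black hole has an accretion flow, with rate (12). If also $\beta\le3l^2$ and (16) holds, the flow is unique, smooth and linearly stable, with one sonic point $r_c>r_H$.*

The parameters of [8], namely $\beta=41/10\pi$ and $l\gtrsim3$ in Planck units, satisfy $\beta\le3l^2$. For $p=w\rho$ the sonic radius is the unique root of $b+\phi=4w/(1-w)$. This corrects the value $(4Ml^2)^{1/3}$ of [6], which never lies outside the horizon.

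Some bound on $\beta$ is needed for $Q$ to have only one critical point. With $a=\sqrt{1-\alpha}$, the function $\phi$ equals $3(1-a)/(1+a)$ at $r^3=a\beta M/\alpha$, while $\phi\to0$ at any fixed $r$ as $\beta\to\infty$. So if $4w/(1-w)<3(1-a)/(1+a)$ and $\beta$ is large, the equation $b+\phi=4w/(1-w)$ has at least three roots. Formula (12) selects among them.

For large $M$ the metric is a smooth perturbation of Schwarzschild's in the parameters $l^2/M^2$ and $\beta/M^2$. To first order,
$$\delta A=\frac{4M^2l^2}{r^4}-\frac{\beta M(r-2M)}{r^4}.$$
Under the hypotheses of Result 5, the nondegenerate minimum of $Q$ depends smoothly on these parameters. At the Schwarzschild sonic point $r_c=M(1+3c_c^2)/(2c_c^2)$ we have $\partial\ln Q/\partial A=-1/(2A\sigma)=-r_c/M$. Therefore
$$\frac C{C_S}=1+\frac M{r_c^3}\left[\frac{\beta(1-c_c^2)}{2c_c^2}-4l^2\right]+O(M^{-4}). \tag{28}$$
A large modified Hayward black hole accretes faster than a Schwarzschild one of equal mass if $c_c^2<\beta/(\beta+8l^2)$, and more slowly if the inequality is reversed.

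## IV. Evolution of the Mass under Accretion and Evaporation

Let $p=w\rho$ with $0<w<1$, and let $\beta\le3l^2$. We let $M$ change quasi-statically, with $l$, $\alpha$, $\beta$ and $\rho_\infty$ fixed.

The law $\dot M_{eva}=-D/M^2$ used in [6] rests on the Schwarzschild temperature. For (22) the temperature is $T=\sqrt{f_H}\,(1-3\lambda)/(4\pi r_H)$, with $f_H=f(r_H)$. We adopt a Stefan–Boltzmann luminosity proportional to $r_H^2T^4$, normalized to $D/M^2$ in the Schwarzschild limit. Then
$$\dot M=4\pi(1+w)CM^2\rho_\infty-\frac{4Df_H^2(1-3\lambda)^4}{r_H^2}=:4\pi(1+w)CM^2\left[\rho_\infty-\Theta(\lambda)\right]. \tag{29}$$
With $s=r/r_H$, equation (14) gives
$$\Theta=\text{const}\cdot\frac{\lambda^2(1-3\lambda)^4f_H^2}{j(\lambda)},\qquad j(\lambda)=\min_{s>1}s^2A^{-\nu}. \tag{30}$$
We show that $\ln\Theta$ is strictly concave on $0<\lambda<1/3$. Partial derivatives in $\lambda$ are taken at fixed $s$.

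Put $a_1=1-s^{-3}$, $a_2=1+2s^{-3}$, $a_3=1+s^{-1}+s^{-2}$ and $q_i=a_i/(1-\lambda a_i)$. Then $0\le q_1\le q_2\le q_3\le3/(1-3\lambda)$, and
$$B=\left(1-\frac1s\right)\frac{1-\lambda a_3}{1-\lambda a_1},\qquad b=\frac{1-\lambda a_2}{(s-1)(1-\lambda a_1)(1-\lambda a_3)}. \tag{31}$$
Hence
$$(\ln B)_{\lambda\lambda}=q_1^2-q_3^2\le0,\qquad 0\le\frac{b_\lambda}b=q_1-q_2+q_3\le\frac3{1-3\lambda}. \tag{32}$$

Next, $\epsilon=(\beta/l^2)\lambda/[2(1-\lambda)s^3]$, so $(\ln z)_\lambda=\vartheta:=1/[\lambda(1-\lambda)]$ and $(\ln f)_\lambda=-\vartheta\phi/3$. By (25), $\phi_\lambda=(1-\kappa)\vartheta\phi$, where
$$0\le\kappa=\frac z{1+z}+\frac{(1-\alpha)z}{1+(1-\alpha)z}\le\frac{2z}{1+z}.$$
Using $\phi\le3\epsilon/(1+z)$, we obtain
$$|\phi_\lambda|\le\vartheta\phi,\qquad (\ln f)_{\lambda\lambda}=\frac{\vartheta^2\phi}3(\kappa-2\lambda)\le\frac{\epsilon\vartheta^2}2. \tag{33}$$
From $\beta\le3l^2$ and (26) we also have
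$$\epsilon\le\tfrac94\lambda,\qquad \epsilon/b\le\tfrac32\lambda,\qquad \phi/b\le\tfrac92\lambda. \tag{34}$$

Let $F=\ln A$ and $\zeta=\ln s$, so that $\ln j=\min_\zeta(2\zeta-\nu F)$ and $F_\zeta=4\chi=b+\phi$. The formula for $d\ln\chi/d\ln r$ preceding (15), together with $U_{xx}<0$, gives $F_{\zeta\zeta}\le-F_\zeta$. At the minimum $\nu=2/F_\zeta$. Differentiating the minimum twice,
$$-(\ln j)''=\nu\left(F_{\lambda\lambda}+\frac{F_{\zeta\lambda}^2}{|F_{\zeta\zeta}|}\right)\le\frac{\epsilon\vartheta^2}b+2\left(\frac{b_\lambda+\phi_\lambda}{b+\phi}\right)^2\le\frac32\lambda\vartheta^2+\frac{18}{(1-3\lambda)^2}+9\lambda\vartheta^2 .$$
The last step uses (32)–(34) and the convexity of the square, with weights $b/(b+\phi)$ and $\phi/(b+\phi)$.

Also $2(\ln f_H)''\le\frac94\lambda\vartheta^2$, by (33) and (34). Adding these terms in (30),
$$(\ln\Theta)''\le-\frac2{\lambda^2}-\frac{18}{(1-3\lambda)^2}+\frac{13}{\lambda(1-\lambda)^2}. \tag{35}$$
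The right side is negative if
$$\frac{2(1-\lambda)^2}\lambda+\frac{18\lambda(1-\lambda)^2}{(1-3\lambda)^2}>13.$$
For $\lambda\le1/9$ the first term is at least $128/9>13$. For $\lambda\ge1/9$ the sum is at least $12(1-\lambda)^2/(1-3\lambda)\ge128/9$, by the arithmetic–geometric mean inequality. So $\ln\Theta$ is strictly concave.

Finally, (31) gives $A\le1-1/s$, so the lower bound in (18) applies and
$$\Theta\le\frac{4D\,\lambda^2(1-3\lambda)^4}{\pi(1+w)C_S\,l^4}.$$
Thus $\Theta$ tends to zero at both ends of its interval and has a single maximum $\rho_*$. The upper bound is largest at $\lambda=1/9$. Since $\lambda$ decreases strictly with $M$, the sign of $\dot M$ can be read from (29).

**Result 6.** *In the model (29) there is a critical density*
$$0<\rho_*\le\frac{64D}{6561\,\pi(1+w)C_S\,l^4}$$
*with the following properties.*

*(i) If $0<\rho_\infty<\rho_*$, there are exactly two equilibrium masses, $M_e<M_1<M_2$. Every black hole with $M_e\le M<M_2$ tends to $M_1$, and every one with $M>M_2$ grows without bound.*

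*(ii) If $\rho_\infty=\rho_*$, there is exactly one equilibrium.*

*(iii) If $\rho_\infty>\rho_*$, every black hole grows without bound.*

The pattern in (i) is the one that Jusufi and Lobo [17] described conditionally for their metric. Here the count is proved, using the exact hydrodynamic rate.

## V. Discussion and Concluding Remarks

The steady accretion rate of a static spherical black hole is the largest flux that can pass through every sphere outside it. Formula (12) expresses this for degenerate horizons, nonmonotonic metrics and flows with shocks, and (9) says exactly when a flow exists. The formula fixes the constant left open in [6] and shows that the rate depends on $g_{tt}$. It also gives the sharp bounds (18). When the minimum is unique and nondegenerate, the flow is linearly stable in the whole exterior.

For the modified Hayward black hole with $\beta\le3l^2$, uniqueness and stability hold down to the extremal mass for linear equations of state and for polytropes with $\Gamma\le5/3$. With evaporation included, the single threshold of [6] is replaced by a stable and an unstable equilibrium, which merge at the density $\rho_*$.

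The results have definite limits. We have neglected the self-gravity of the fluid and excluded nonconvex equations of state, such as those with phase transitions. Result 4 gives linear boundedness, not decay or nonlinear stability. Result 6 is a theorem about the quasi-static model (29), which assumes a constant emissivity. If $l$ is of Planck size, neither hydrodynamics nor thermal emission is reliable near $M_1$ [17].
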